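# Summing the non-extensive terms of the infinite-range Ising model in a transverse field: Stieltjes representation, ground-state energy and energy gap in the paramagnetic phase

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy levels of the infinite-range ferromagnetic Ising model in a transverse field are usually computed as series in $N^{-1}$, where $N$ is the number of spins. Several coefficients are known, and the series are known to be asymptotic. This does not give the error at a particular $N$, nor does it show that the series determine the levels. We settle both questions throughout the paramagnetic phase. We prove that each level of maximal total spin, minus its Holstein-Primakoff value, is a Stieltjes function of $N$. The representation also holds at the critical point. Away from that point, it implies that successive truncations of the series are alternately upper and lower bounds for every $N$. We also prove an asymptotic formula for the high-order coefficients, including the prefactor, which shows that the series diverges. Nevertheless, its Padé approximants converge monotonically from both sides to the exact finite-$N$ level, and its Borel sum equals that level. The exact ground-state energy and energy gap at every $N\ge1$ are therefore recovered from the large-$N$ coefficients alone. No such recovery is possible in the ferromagnetic phase.

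## I. Introduction

The infinite-range ferromagnetic Ising model in a transverse field, also known as the quantum Curie-Weiss or uniaxial Lipkin-Meshkov-Glick model [1], is a standard test case for quantum annealing [2]. Its extensive ground-state energy follows from the static approximation to the path integral. The energy gap and the non-extensive part of the ground-state energy are finer quantities, and one normally obtains them by expanding in $N^{-1}$.

Koh [3] derived such an expansion by integrating out the non-static part of the paths, and obtained the ground-state energy through order $N^{-1}$ and the gap at order $N^0$. Dusuel and Vidal [4] reached higher finite orders with continuous unitary transformations. Ribeiro, Vidal, and Mosseri [5] treated the whole spectrum semiclassically. On the rigorous side, Manai and Warzel [6] determined the low-lying levels of general mean-field spin Hamiltonians up to $o(1)$. Asymptotic expansions to all orders are available for Toeplitz operators, which include large spins [7], and for mean-field bosons [8].

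These results describe the limit $N\to\infty$. They do not say whether adding a term improves the answer at a given $N$. They also leave open whether the full series determines the energy, because an asymptotic series cannot detect a term such as $e^{-N}$. The purpose of this paper is to answer these questions in the paramagnetic phase.

Our first contribution is an exact representation of all the non-extensive corrections beyond order $N^0$. For each level, their sum is $\int d\rho(t)/(N+t)$, where the measure $\rho$ is positive and independent of $N$. The coefficients of the expansion are, up to alternating signs, the moments of $\rho$.

Our second contribution is the asymptotic form of the tail of $\rho$. It gives the growth of the coefficients and the best accuracy attainable by truncation. It also shows that the moments determine $\rho$. Together, the two results turn the expansion into a convergent sequence of two-sided bounds at every system size. To our knowledge, neither result was previously known for this model.

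The method builds on earlier ideas. The mapping of the spin Hamiltonian onto a Schrödinger operator with the Razavy potential [9] is due to Zaslavskii and Ulyanov and to Scharf, Wreszinski, and van Hemmen [10]. Ren and Wu [11] recently studied tunneling in this potential. The strategy of labeling complex eigenvalues by zeros of eigenfunctions comes from the work of Loeffel, Martin, Simon, and Wightman on the quartic oscillator [12], extended to the cubic oscillator by Grecchi and Martinez [13]. Obtaining large orders from a decay rate follows Bender and Wu, and Harrell and Simon [14].

The oscillator theorems do not apply here. In our problem $N^{-1}$ enters the kinetic term, and the differential equation has a singular point that moves with $N$. The main new steps are three sign properties, proved by choosing suitable contours and phases in Green's identity [15].

Sec. II defines the model and recalls the mapping. Sec. III proves the Stieltjes representation. Sec. IV treats the coefficients and their growth. Sec. V gives the consequences for the ground-state energy and the gap, and Sec. VI discusses the scope of the results.

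## II. Background and motivation

### A. Ferromagnetic model and its large-$N$ expansion

For $J>0$, the Hamiltonian is

$$
H=-\frac JN\Big(\sum_{i=1}^N\sigma_i^z\Big)^2-\Gamma\sum_{i=1}^N\sigma_i^x .\tag{1}
$$

Let $E_0(N)<E_1(N)<\dots<E_N(N)$ be its levels in the sector of total spin $N/2$. Appendix A shows that $E_0$ and $E_1$ are the two lowest of all $2^N$ levels. We assume $\Gamma\ge2J$ and write

$$
h=\frac{\Gamma}{2J}\ge1,\qquad a=h(h-1),\qquad \Delta=4J\sqrt a=2\sqrt{\Gamma(\Gamma-2J)} .\tag{2}
$$

We study the remainder $R_n$ left after the Holstein-Primakoff approximation,

$$
E_n(N)=-(N+1)\Gamma+\big(n+\tfrac12\big)\Delta+R_n(N).\tag{3}
$$

For $\Gamma>2J$, the results of Ref. [3] are that $E_1-E_0\to\Delta$ and

$$
R_0(N)=\frac1N\left[\frac{J(2\Gamma-J)}{2(\Gamma-2J)}-\frac{\Gamma J}{\sqrt{\Gamma(\Gamma-2J)}}\right]+O(N^{-2}).\tag{4}
$$

### B. Schrödinger representation

Let $S_\alpha=\frac12\sum_i\sigma_i^\alpha$. On the span of $e^{mx}$, $m=-S,\dots,S$, a spin $S$ is represented by

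$$
S_z=\partial_x,\qquad S_x=S\cosh x-\sinh x\,\partial_x .
$$

Take $S=N/2$, let $\varphi$ be an eigenvector of $H$ with energy $E$, and set

$$
u=\sinh^2\frac x2,\qquad v=Nu,\qquad \psi=e^{-hv}\varphi,\qquad E=4J\lambda-(N+1)\Gamma .\tag{5}
$$

Substitution gives [10]

$$
-\psi_{xx}+V\psi=N\lambda\psi,\qquad V=N^2(au+h^2u^2)-hNu=v\,(Na+h^2v-h).\tag{6}
$$

Eq. (6) makes sense for every real $N>0$. It has simple eigenvalues $\lambda_0(N)<\lambda_1(N)<\cdots$. The $n$th eigenfunction has parity $(-1)^n$ and $n$ real zeros.

For integer $N$, each of the $N+1$ spin eigenvectors gives a square-integrable $\psi$. It has at most $N$ real zeros, because $e^{Nx/2}\varphi$ is a polynomial of degree at most $N$ in $e^x$. These eigenvectors therefore give precisely $\lambda_0,\dots,\lambda_N$. Eq. (3) becomes

$$
R_n(N)=4J\big[\lambda_n(N)-(n+\tfrac12)\sqrt a\,\big],\tag{7}
$$

which we use as the definition of $R_n$ for all $N>0$.

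We need two elementary facts. First, all eigenvalues are positive. Indeed, for a real eigenfunction,

$$
N\lambda\int_0^\infty\psi^2dx=\int_0^\infty\Big\{(\psi_x+hv\psi)^2+\big[Nav+h(v_x-v)\big]\psi^2\Big\}dx ,\tag{8}
$$

and $v_x-v=N(1-e^{-x})/2>0$. Second,

$$
\lim_{N\to\infty}\lambda_n(N)=(n+\tfrac12)\sqrt a .\tag{9}
$$

To see this, put $X=\sqrt N x$. Then $V/N\to aX^2/4$ locally uniformly, so the min-max principle with compactly supported trial functions gives the upper bound. For $a>0$ and large $N$, the lower bound follows from $V\ge(N^2a-hN)x^2/4$. For $a=0$ it follows from Eq. (8).

## III. Stieltjes representation: Theoretical formulation

### A. Statement and continuation to complex $N$

Our central result is the following.

**Theorem 1.** *Let $\Gamma\ge2J$ and $n\ge0$. There is a nonzero positive measure $\rho_n$ on $[0,\infty)$, independent of $N$, such that*

$$
R_n(N)=\int_0^\infty\frac{d\rho_n(t)}{N+t}\qquad\text{for all }N>0.\tag{10}
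$$

*In particular, Eqs. (3) and (10) give the exact level $E_n(N)$ for every integer $N\ge\max(n,1)$.*

To derive Eq. (10), we continue the eigenvalue problem to the cut plane $\Omega=\mathbb C\setminus(-\infty,0]$. Write $g=1/N=|g|e^{i\theta}$ and $\kappa=\lambda-h/2$. With primes denoting derivatives in $v$, Eq. (6) becomes

$$
v(1+gv)\varphi''+\big[\tfrac12+gv-2hv(1+gv)\big]\varphi'+(\kappa+hv)\varphi=0 .\tag{11}
$$

Its singular points are $0$, $-N$, and $\infty$. The last is irregular of rank one. By the standard theory of such points (Ref. [16], Chap. 7), there is a unique solution with

$$
\varphi=v^{N/2}\big[1+O(v^{-1})\big],\qquad v\to\infty,\quad|\arg v|\le\pi .\tag{12}
$$

It is holomorphic in $(N,\lambda)$. The estimate is locally uniform in these parameters and may be differentiated.

Let $\Sigma_N$ be the closed sector of opening $|\theta|$ between the rays $v>0$ and $u>0$. For $N>0$ it is a half-line. Since $-N\notin\Sigma_N$, the solution (12) extends throughout this sector. At the origin, Eq. (11) is regular in the variable $w=\sqrt v$, so

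$$
\mathcal D(N,\lambda)=\varphi\,\varphi_w\big|_{w=0}\tag{13}
$$

is holomorphic on $\Omega\times\mathbb C$. We call its zeros eigenvalues. At an eigenvalue exactly one factor vanishes, and $\varphi$ is even or odd in $w$.

For $N>0$, these zeros are the $\lambda_n(N)$. They are simple zeros of $\mathcal D$, because differentiating Eq. (6) in $\lambda$ gives

$$
\big(\psi\,\partial_\lambda\psi_x-\psi_x\,\partial_\lambda\psi\big)_{x=0}=N\int_0^\infty\psi^2dx>0 .
$$

For nonreal $N$ it suffices, by complex conjugation, to consider $0<\theta<\pi$, that is, $\operatorname{Im}N<0$. We assume this in the three properties below.

### B. Location of the eigenvalues

Eq. (11) can be written as $(p\varphi')'+(\kappa+hv)q\varphi=0$, where

$$
p=e^{-2hv}\sqrt{v}\sqrt{1+gv},\qquad q=\frac{e^{-2hv}}{\sqrt v\sqrt{1+gv}} .
$$

On the ray $v>0$, the angle $\gamma(v)=\frac12\arg(1+gv)$ increases strictly from $0$ to $\theta/2<\pi/2$. For an eigenfunction, $\Phi=p\bar\varphi\varphi'$ vanishes at both ends of the ray, and

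$$
\Phi'=\alpha e^{i\gamma}-(\kappa+hv)\beta e^{-i\gamma},\qquad \alpha=|p||\varphi'|^2,\quad\beta=|q||\varphi|^2 .\tag{14}
$$

Here $\alpha\ge0$, and $\beta>0$ except at isolated points.

**Property 1.** *Every eigenvalue satisfies $\operatorname{Im}\lambda>0$.*

Suppose that $\operatorname{Im}\kappa=\operatorname{Im}\lambda\le0$. Put $v_0=\max(0,-\operatorname{Re}\kappa/h)$ and $\gamma_0=\gamma(v_0)$. Then

$$
\operatorname{Im}(e^{i\gamma_0}\Phi')=\alpha\sin(\gamma+\gamma_0)+\beta(\operatorname{Re}\kappa+hv)\sin(\gamma-\gamma_0)-\beta\operatorname{Im}\kappa\,\cos(\gamma-\gamma_0).\tag{15}
$$

The factors $\operatorname{Re}\kappa+hv$ and $\sin(\gamma-\gamma_0)$ both have the sign of $v-v_0$. All three terms are therefore nonnegative, and the second is positive almost everywhere. This contradicts $\Phi(0)=\Phi(\infty)=0$.

**Property 2.** *Every eigenvalue satisfies $\operatorname{Im}(N\lambda)<0$.*

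We use a contour along which $v\,dx$ is real and positive. The Schwarz-Christoffel map

$$
G(u)=\int_0^u\sqrt{\frac{u'}{1+u'}}\;du'
$$

sends the upper half-plane conformally onto the region above the broken line $-\infty-i\pi/2\to-i\pi/2\to0\to+\infty$. This region contains the upper half-plane. Hence $u(s)=G^{-1}(s/N)$, $s>0$, is a curve from $0$ to $\infty$ with $\operatorname{Im}u>0$. Since $du=\sqrt{u(1+u)}\,dx$, on this curve

$$
ds=v\,dx,\qquad \frac{dv}{ds}=\sqrt{1+1/u}\,.\tag{16}
$$

From $\operatorname{Im}u>0$ we get $-\pi/2<\arg(dv/ds)<0$. Integration shows that $v$ lies in the fourth quadrant, so $0<\arg u<\theta$. Inserting this back into Eq. (16) gives

$$
-\theta/2<\arg v<0 .\tag{17}
$$

Thus the contour stays in $\Sigma_N$. Also $v/s\to1$ as $s\to\infty$, so $\psi$ decays exponentially along it.

In the variable $s$, Eq. (6) reads $-(v\psi_s)_s+(Na+h^2v-h)\psi=N\lambda\psi/v$. Multiply by $\bar\psi$ and integrate. The boundary term $\bar\psi\psi_x$ vanishes at both ends, and the integrals converge at $s=0$, where $|v|\propto s^{2/3}$. We obtain

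$$
N\lambda\int_0^\infty\frac{|\psi|^2}{v}\,ds=\int_0^\infty\Big[v|\psi_s|^2+(Na+h^2v-h)|\psi|^2\Big]ds .\tag{18}
$$

The right side has negative imaginary part, by Eq. (17) and $a\ge0$. The integral on the left has argument in $(0,\theta/2)$. By Property 1, $\arg(N\lambda)\in(-\theta,\pi-\theta)$. If $\arg(N\lambda)$ were nonnegative, the left side would have positive imaginary part. This proves Property 2.

### C. Zeros of the eigenfunctions

**Property 3.** *Every eigenfunction satisfies*

$$
\operatorname{Im}(\bar\psi\psi_v)<0\ \text{ for }v>0,\qquad \operatorname{Im}(\bar\psi\psi_u)>0\ \text{ for }u>0 .\tag{19}
$$

*In particular, it has no zero on the boundary of $\Sigma_N$ other than possibly the origin.*

For the first inequality, fix $v_1>0$ and put $\gamma_1=\gamma(v_1)$. By Property 1, $\kappa+hv_1=\ell e^{i\eta}$ with $\ell>0$ and $0<\eta<\pi$. Eq. (14) gives

$$
\operatorname{Im}(e^{-i\gamma_1}\Phi')=\alpha\sin(\gamma-\gamma_1)+\beta h(v-v_1)\sin(\gamma+\gamma_1)-\beta\ell\sin(\eta-\gamma-\gamma_1).\tag{20}
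$$

If $\eta\ge2\gamma_1$, all three terms are nonpositive on $(0,v_1)$, and we integrate over that interval. If $\eta<2\gamma_1$, all three are nonnegative on $(v_1,\infty)$, and we integrate over that interval instead. The middle term is nonzero almost everywhere. In both cases,

$$
|p|\operatorname{Im}(\bar\varphi\varphi')\big|_{v_1}=\operatorname{Im}\big[e^{-i\gamma_1}\Phi(v_1)\big]<0 .
$$

Since $e^{-hv}$ is real on this ray, the first inequality follows.

On the ray $u>0$, the variable $x$ is real and positive. The current $F=\operatorname{Im}(\bar\psi\psi_x)$ satisfies $F(0)=0$ and

$$
F_x=\Big[-\operatorname{Im}(N\lambda)-hu\operatorname{Im}N+(au+h^2u^2)\operatorname{Im}N^2\Big]|\psi|^2 .\tag{21}
$$

The first term in the bracket is positive by Property 2, and so is the second. If $\theta\ge\pi/2$, then $\operatorname{Im}N^2\ge0$, and $F>0$ follows at once.

If $\theta<\pi/2$, the bracket is a concave quadratic in $u$ that is positive at $u=0$. It changes sign exactly once for $u>0$. In this case $\operatorname{Re}N>0$, so $F(\infty)=0$. Thus $F$ rises from zero and then falls back to zero, and again $F>0$. This proves Property 3.

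We can now label the eigenvalues. For any $N\in\Omega$, let $k$ be the number of zeros of the eigenfunction in $\Sigma_N\setminus\{0\}$, counted with multiplicity. It is finite by Eq. (12). Define the **index** to be $2k$ for an even eigenfunction and $2k+1$ for an odd one. For $N>0$, the eigenvalue $\lambda_n(N)$ has index $n$.

We claim that the index is locally constant on the set $\mathcal D=0$. Parity is locally constant because the two factors in Eq. (13) have no common zero. Zeros cannot enter the sector from infinity, by Eq. (12). They cannot enter from the origin, where $\varphi$ or $\varphi/w$ is holomorphic in $v$ and nonzero. For nonreal $N$ they cannot cross the boundary rays, by Property 3. The argument principle therefore proves the claim off the real axis.

It remains to consider a real $N_0>0$, where the sector collapses. The $k$ simple positive zeros persist under a small change of the parameters, and no other zeros appear near the half-line. Take $\operatorname{Im}N<0$, and let $v_*$ be one of these zeros. Near it, $\psi_v/\psi=(v-v_*)^{-1}+O(1)$, with a uniform error. At the real point $v=\operatorname{Re}v_*$ this gives

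$$
\operatorname{Im}(\psi_v/\psi)=\frac1{\operatorname{Im}v_*}+O(1).
$$

As $\operatorname{Im}v_*$ is small and nonzero, Eq. (19) forces $\operatorname{Im}v_*<0$. The same argument in the variable $u$ gives $\operatorname{Im}(v_*/N)>0$. All $k$ zeros therefore lie inside $\Sigma_N$, and the claim follows.

### D. Analyticity of the levels and derivation of Eq. (10)

We next show that there is exactly one eigenvalue of each index for every $N\in\Omega$. We use three standard facts from potential theory [17].

1. For a monic polynomial with holomorphic coefficients, the logarithm of the largest modulus of its roots is subharmonic.
2. A subharmonic function on a domain that equals $-\infty$ on a line segment is identically $-\infty$.
3. A continuous function that is holomorphic wherever it is nonzero is holomorphic (Radó's theorem).

By Eq. (8) and Property 1, zero is never an eigenvalue. Fix $n$ and list the reciprocals of the eigenvalues of index $n$, with their multiplicities as zeros of $\mathcal D$, so that $|\zeta_1(N)|\ge|\zeta_2(N)|\ge\cdots$. If the list is finite or empty, complete it with zeros.

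Given $N_0$, choose $\epsilon>0$ such that no eigenvalue at $N_0$ has modulus $1/\epsilon$. Near $N_0$, the $\zeta_i$ with $|\zeta_i|>\epsilon$ are the roots of a monic polynomial with holomorphic coefficients. This follows from the Weierstrass preparation theorem and the local constancy of the index. Since $\epsilon$ can be arbitrarily small, $|\zeta_1|$ and $|\zeta_2|$ are continuous.

Consider $U=\ln|\zeta_1\zeta_2|$. Near a point where $U$ is finite, take $\epsilon<|\zeta_2|$ and apply fact 1 to the polynomial with roots $\zeta_i\zeta_j$, $i<j$. This shows that $U$ is subharmonic there. At points where $U=-\infty$, the mean-value inequality is trivial. Thus $U$ is subharmonic on $\Omega$.

For $N>0$ there is just one eigenvalue of index $n$, so $U=-\infty$ on the positive axis. By fact 2, $\zeta_2\equiv0$. It follows that $\zeta_1$ is continuous, and holomorphic where it is nonzero. By fact 3, it is holomorphic on $\Omega$.

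Property 1 gives $\operatorname{Im}\zeta_1\le0$ for $\operatorname{Im}N<0$. If $\zeta_1$ vanished at such a point, the maximum principle would give $\zeta_1\equiv0$, which is false on the positive axis. The upper half-plane follows by conjugation. Hence $\lambda_n=1/\zeta_1$ is holomorphic on all of $\Omega$.

We have shown that $\lambda_n$ is holomorphic on the cut plane, positive for $N>0$, and has negative imaginary part for $\operatorname{Im}N>0$. Every such function has the form

$$
c+\int_{[0,\infty)}\frac{d\rho(t)}{N+t},
$$

with $c\ge0$, $\rho\ge0$, and $\int d\rho/(1+t)<\infty$ (Ref. [18], Chap. 7). Eq. (9) fixes $c=(n+\frac12)\sqrt a$. The measure is nonzero by Property 1. With Eq. (7), this proves Theorem 1.

## IV. Non-extensive terms: Coefficients and large-order behavior

### A. Expansion to all orders

In this section $\Gamma>2J$. Put

$$
r=\sqrt{\frac{\Gamma}{\Gamma-2J}},\qquad z=\sqrt a\,v,\qquad \hat g=\frac{1}{N\sqrt a},\qquad \psi=e^{-z}P,\qquad\lambda=\sqrt a\,\Lambda .
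$$

Eq. (6) becomes exactly $(\mathcal K+\hat g\mathcal W)P=\Lambda P$, where

$$
\begin{aligned}
\mathcal Kz^j&=(2j+\tfrac12)z^j-j(j-\tfrac12)z^{j-1},\\
\mathcal Wz^j&=-j^2z^j+(2j+1-r)z^{j+1}+(r^2-1)z^{j+2}.
\end{aligned}\tag{22}
$$

Here $j=0,1,\dots$ for even levels and $j=\frac12,\frac32,\dots$ for odd levels. Insert $P=\sum_k\hat g^kP_k$ and $\Lambda=\sum_k\hat g^k\Lambda_{n,k}$, with $\Lambda_{n,0}=n+\frac12$. Then

$$
(\mathcal K-n-\tfrac12)P_k=-\mathcal WP_{k-1}+\sum_{l=1}^k\Lambda_{n,l}P_{k-l}.\tag{23}
$$

The operator $\mathcal K$ is triangular with distinct eigenvalues. Eq. (23) therefore has solutions $P_k$ that are polynomials in $\sqrt z$, and it determines each $\Lambda_{n,k}$ by a finite calculation.

Truncating at order $K$ gives a function $\psi$ that is a polynomial times a Gaussian in $w$. It solves the eigenvalue equation up to $O(N^{-K-1})$ in $L^2(dw/\sqrt{1+gw^2})$. The operator is self-adjoint in this space, since the measure is proportional to $dx$. Hence an eigenvalue lies within $O(N^{-K-1})$ of the truncated series, and by Eq. (9) it is $\lambda_n$. Thus

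$$
R_n(N)\sim\sum_{k\ge0}\frac{(-1)^km_{n,k}}{N^{k+1}},\qquad m_{n,k}=(-1)^k\,4J\Big(\frac{4J}\Delta\Big)^k\Lambda_{n,k+1}.\tag{24}
$$

Asymptotic coefficients are unique, so this is the series whose first terms are computed in Refs. [3,4].

The $m_{n,k}$ are the moments of $\rho_n$. Indeed, if $m_{n,k}=\int t^kd\rho_n$ for $k<K$, Eq. (10) gives

$$
R_n(N)-\sum_{k=0}^{K-1}\frac{(-1)^km_{n,k}}{N^{k+1}}=\frac{(-1)^K}{N^K}\int_0^\infty\frac{t^K\,d\rho_n(t)}{N+t}.\tag{25}
$$

Multiply by $N^{K+1}$ and let $N\to\infty$. Monotone convergence gives $m_{n,K}=\int t^Kd\rho_n$, which completes the induction.

For the two lowest levels, $P_0=z^{n/2}$, and the first step of Eq. (23) gives

$$
\frac{P_1}{P_0}=-\frac{r^2-1}4z^2-\frac z8\times\begin{cases}3r^2-4r+1&\text{for }n=0,\\ 5r^2-4r+3&\text{for }n=1.\end{cases}
$$

The solvability conditions at the first two orders then give

$$
\begin{aligned}
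m_{0,0}&=\frac J4(r-1)(3r-1),&m_{0,1}&=\frac{J^2}{8\Delta}(r-1)(21r^3-3r^2-r-1),\\
m_{1,0}&=\frac J4(15r^2-12r+5),&m_{1,1}&=\frac{3J^2}{8\Delta}(55r^4-40r^3-2r^2+3).
\end{aligned}\tag{26}
$$

The coefficient $m_{0,0}$ equals the bracket in Eq. (4). As a further check, $m_{0,1}\simeq J^3/\Gamma^2$ at large $\Gamma$. This agrees with the third-order term $-J^3(1-N^{-1})(1-2N^{-1})/2\Gamma^2$ of ordinary perturbation theory in $J$.

### B. Large-order behavior

Define $\omega>0$ by $h=\cosh^2\omega$, and put

$$
A=\sinh2\omega-2\omega,\qquad c_n=\frac{\Delta\,e^{-2\omega}}{n!\sqrt{2\pi^3}}\big(16\sinh^3\omega\cosh\omega\big)^{n+1/2}.\tag{27}
$$

**Theorem 2.** *Fix $\Gamma>2J$ and $n\ge0$. For large $t$, the measure $\rho_n$ has a density, and*

$$
\frac{d\rho_n}{dt}=c_n\,t^{n+1/2}e^{-At}\,[1+o(1)],\qquad t\to\infty.\tag{28}
$$

*Consequently,*

$$
m_{n,k}=c_n\,\frac{(k+n+\frac12)!}{A^{\,k+n+3/2}}\,[1+o(1)],\qquad k\to\infty ,\tag{29}
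$$

*where the factorial is defined by Euler's gamma function.*

Eq. (28) is proved in Appendix B. Eq. (29) follows by integrating it against $t^k$, since any bounded range of $t$ contributes only exponentially in $k$.

The series (24) therefore diverges for every $N$. So does the series for the gap, because $m_{1,k}/m_{0,k}\to\infty$. Near the critical point, $A\simeq\frac43(h-1)^{3/2}$, and Eq. (29) reduces to the Bender-Wu formula for the quartic oscillator [14]. The product $AN$ is then proportional to the finite-size scaling variable of Ref. [4].

## V. Ground-state energy and energy gap at finite $N$

### A. Error of the truncated series

Let $\Gamma>2J$. Eq. (25) shows that, for every $N$ and $K$,

$$
0<(-1)^K\left[R_n(N)-\sum_{k=0}^{K-1}\frac{(-1)^km_{n,k}}{N^{k+1}}\right]<\frac{m_{n,K}}{N^{K+1}} .\tag{30}
$$

The error has the sign of the first omitted term and is smaller in magnitude. In particular, the Holstein-Primakoff value lies strictly below the exact ground-state energy for every $N$. Adding the $N^{-1}$ term of Ref. [3] gives a value strictly above it.

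By Eq. (29), the terms are smallest when $K=AN+O(1)$. For this choice, insert Eq. (28) into Eq. (25) and apply Laplace's method at $t=N$. The magnitude of the error is

$$
c_n\sqrt{\frac{\pi}{2A}}\;N^ne^{-AN}\,[1+o(1)],\qquad N\to\infty .\tag{31}
$$

### B. Exact summation by the Padé and Borel methods

Let $[L/M]_n$ be the Padé approximant of $\sum_k(-1)^km_{n,k}g^k$ with numerator degree $L$ and denominator degree $M$, evaluated at $g=1/N$.

We use the following classical theorem (Ref. [19], Chap. 5). Suppose the $m_k$ are the moments of a positive measure $\rho$ on $[0,\infty)$ with infinite support, and that $\sum_km_k^{-1/(2k)}=\infty$. Then, for $g>0$, the approximants $[M-1/M]$ increase and the approximants $[M/M]$ decrease to $\int d\rho/(1+gt)$.

Theorem 2 verifies both hypotheses, since $m_{n,k}^{-1/(2k)}$ is of order $k^{-1/2}$. Hence, for every $N\ge1$ and $\Gamma>2J$,

$$
[0/1]_n\le[1/2]_n\le\cdots\le NR_n(N)\le\cdots\le[1/1]_n\le[0/0]_n ,\tag{32}
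$$

and both sequences converge to $NR_n(N)$.

The series is also Borel summable. By Eq. (28), its Borel transform

$$
B_n(s)=\sum_{k\ge0}\frac{m_{n,k}(-s)^k}{k!}=\int_0^\infty e^{-st}d\rho_n(t)\tag{33}
$$

has radius of convergence $A$ and extends holomorphically to $\operatorname{Re}s>-A$. Fubini's theorem and Eq. (10) give

$$
R_n(N)=\int_0^\infty e^{-Ns}B_n(s)\,ds .\tag{34}
$$

No exponentially small term needs to be added.

### C. Bounds on the ground-state energy and the gap

The outermost members of Eq. (32) involve only the coefficients (26). For all $N\ge1$ and $\Gamma>2J$,

$$
\frac{m_{0,0}}{N+m_{0,1}/m_{0,0}}\le E_0+(N+1)\Gamma-\frac\Delta2\le\frac{m_{0,0}}N ,\tag{35}
$$

$$
\frac{m_{1,0}}{N+m_{1,1}/m_{1,0}}-\frac{m_{0,0}}N\le E_1-E_0-\Delta\le\frac{m_{1,0}}N-\frac{m_{0,0}}{N+m_{0,1}/m_{0,0}} .\tag{36}
$$

Higher approximants shrink both intervals to the exact values. In particular,

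$$
E_1(N)-E_0(N)=\Delta+\frac1N\lim_{M\to\infty}\big([M/M]_1-[M/M]_0\big).\tag{37}
$$

At $\Gamma=2J$ the coefficients (26) are singular, but Eq. (10) still holds. It shows that $E_n(N)+N\Gamma$ is strictly decreasing and convex in $N$ for all $\Gamma\ge2J$. More generally, the finite differences of $R_n$ of every order alternate in sign.

## VI. Summary and discussions

We have shown that, in the paramagnetic phase, the non-extensive corrections to each level of maximal spin form a Stieltjes series. It diverges at the explicit rate (29), each truncation is a rigorous bound, and its Padé and Borel sums equal the exact level. The ground-state energy and the gap, computed in Ref. [3] through orders $N^{-1}$ and $N^0$, are thus determined exactly by the same expansion at every $N$, down to a single spin.

The restriction to $\Gamma\ge2J$ cannot be removed. In the ferromagnetic phase, $E_1-E_0$ is positive but exponentially small in $N$ [4,20]. The two levels then have identical series in $N^{-1}$, so no procedure that uses only the coefficients can return both. In our proof, the restriction enters through the sign of $a$ in Eqs. (8), (18), and (21). We make no claim about the large-order behavior in the ferromagnetic phase.

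Two further limitations should be noted. We obtained the gap as a difference of two Stieltjes functions, and have not shown that it is itself one. Also, the proof relies on an ordinary differential equation and hence on conservation of total spin. It does not extend as it stands to the disordered models discussed in Ref. [3].

## Appendix A: Identification of $E_0$ and $E_1$ as the two lowest levels

The case $N=1$ is immediate, so let $N\ge2$. The parity $Q=\prod_i\sigma_i^x$ commutes with $H$. In the product basis of the $\sigma_i^x$, the off-diagonal elements of $H$ are nonpositive and flip pairs of spins. They connect all basis states of a given parity. By the Perron-Frobenius theorem, the lowest state of each parity is nondegenerate and has positive components. It is therefore permutation symmetric and has total spin $N/2$.

In a sector of spin $S$, the mapping of Sec. II B identifies the values $NE/4J$ with the lowest $2S+1$ eigenvalues of

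$$
-\partial_x^2+h^2N^2u(1+u)-hN\big(S+\tfrac12\big)\cosh x .\tag{A1}
$$

The function $\cosh^{2S-k}(x/2)\sinh^k(x/2)$ has $S_x=S-k$, and $Q=(-1)^{N/2-S_x}$. Hence $Q$ acts as $(-1)^{N/2-S}$ times the reflection $x\to-x$. The lowest levels with $Q=+1$ and $Q=-1$ are thus $E_0$ and $E_1$.

The potential in Eq. (A1) increases when $S$ decreases. Every level with $S<N/2$ therefore lies at or above the lowest level with $S=N/2-1$. That level is even in $x$, so it has $Q=-1$ and lies strictly above $E_1$.

## Appendix B: Calculation of the tail of $\rho_n$

We continue $\lambda_n$ across the negative $N$ axis and compute its imaginary part there. Put $t=-N$, with $|\arg t|\le\pi/8$ and $|t|$ large. Write $\lambda=\sqrt a(\nu+\frac12)$, with $\nu$ in a bounded set. In terms of $y=v/t$ and $y_0=1-1/h=\tanh^2\omega$, Eq. (6) becomes

$$
y(1-y)\psi_{yy}+(\tfrac12-y)\psi_y=\big[t^2h^2y(y_0-y)+t(hy-\lambda)\big]\psi .\tag{B1}
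$$

We work in the closed lower half of the $y$ plane and take the solution that decays in the direction $e^{-i\pi/4}$. For $\operatorname{Im}t>0$, this half-plane contains the ray $v>0$, and the solution is a multiple of the one in Sec. III.

### 1. Approximation with error bound

In this subsection, primes denote derivatives in $y$. The function $\chi=[y(1-y)]^{1/4}\psi$ obeys $\chi''=(t^2f+tf_1+f_2)\chi$, where

$$
f=h^2\,\frac{y_0-y}{1-y},\qquad f_1=\frac{hy-\lambda}{y(1-y)},\qquad f_2=\frac{\big([y(1-y)]^{1/4}\big)''}{[y(1-y)]^{1/4}} .
$$

Choose $\sqrt f>0$ on $(0,y_0)$. Then $0\le\arg\sqrt f\le\pi/2$ in the lower half-plane. Define $\chi_0$, up to normalization, by

$$
\frac{\chi_0'}{\chi_0}=-t\sqrt f-\xi,\qquad \xi=\frac{f_1}{2\sqrt f}+\frac{f'}{4f}.
$$

Writing $\chi=\chi_0T$ gives $(\chi_0^2T')'=\mathcal E\chi_0^2T$, with $\mathcal E=f_2-\xi^2+\xi'$. At a fixed distance from $y_0$ and $1$, we have $\xi=O(|y|^{-1})$ and $\mathcal E=O(|y|^{-2})$.

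Start at a real $y>0$ at such a distance, with $|t|y$ larger than a sufficiently large constant. Follow the ray $y+e^{-i\pi/4}[0,\infty)$. On it,

$$
\big|\arg(e^{-i\pi/4}t\sqrt f)\big|\le3\pi/8,
$$

and $t\sqrt f$ dominates $\xi$. Hence $|\chi_0(y_2)/\chi_0(y_1)|^2\le e^{-c|t||y_2-y_1|}$ whenever $y_2$ lies beyond $y_1$ on the ray. Here and below, $c$ and $C$ denote positive constants. The integral operator in

$$
T(y)=1+\int_y^\infty dy_1\int_{y_1}^\infty dy_2\,\frac{\chi_0(y_2)^2}{\chi_0(y_1)^2}\,\mathcal E(y_2)T(y_2)
$$

therefore has norm $O(1/|ty|)$ on bounded functions. Iteration gives $T=1+O(1/|ty|)$ and $T'=O(1/|ty^2|)$, with holomorphic dependence on $t$ and $\lambda$.

With $Y=\sqrt{(1-y)(y_0-y)}$ and a convenient normalization, the result is

$$
\psi=\frac{(4\sqrt a\,ty)^{\nu/2}}{(1-y/y_0)^{1/4}}\exp\left\{-\int_0^y\Big[t\sqrt f+\frac1{2Y}-\frac{2\nu+1}{4y}\Big(\frac{\sqrt{y_0}}Y-1\Big)\Big]dy\right\}\Big[1+O\Big(\frac1{|ty|}\Big)\Big],\tag{B2}
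$$

$$
\psi'/\psi=-t\sqrt f\,\big[1+O(1/|ty|)\big].\tag{B3}
$$

### 2. Continuation of the eigenvalue

At fixed $w=\sqrt{ty}$, Eq. (B1) tends to $-\frac14\psi_{ww}+aw^2\psi=\lambda\psi$ as $|t|\to\infty$. Eqs. (B2) and (B3) bound $\psi$ and $\psi_w$ at a fixed large $|w|$. Thus every sequence of these solutions has a locally uniformly convergent subsequence.

By Eq. (B2), any limit behaves as $(2a^{1/4}w)^\nu e^{-\sqrt a\,w^2}[1+O(w^{-2})]$ along a ray with $|\arg w|\le\pi/16$. It must be the parabolic cylinder function $D_\nu(2a^{1/4}w)$. Therefore

$$
\psi\to D_\nu(2a^{1/4}w),\tag{B4}
$$

locally uniformly in $w$ and $\nu$, and uniformly in $\arg t$.

The product $D_\nu(0)D_\nu'(0)$ has simple zeros at $\nu=0,1,2,\dots$ and no others. By Rouché's theorem, for large $|t|$ the function $\psi\psi_w|_{w=0}$ has exactly one zero with $|\nu-n|<\frac12$. This zero $\tilde\lambda(t)$ is holomorphic in $t$ and tends to $\sqrt a(n+\frac12)$.

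Since $\rho_n$ has finite mass, Eq. (10) gives $\lambda_n(-t)-\sqrt a(n+\frac12)=O(1/|t|)$ for $\pi/16\le\arg t\le\pi/8$. Hence $\tilde\lambda(t)=\lambda_n(-t)$ there, and by analytic continuation for all $0<\arg t\le\pi/8$ with $|t|$ large. The Stieltjes inversion formula gives

$$
\frac{d\rho_n}{dt}=\frac{4J}\pi\operatorname{Im}\tilde\lambda(t)\qquad\text{for large real }t.\tag{B5}
$$

The value of $\nu-n$ at this zero is bounded in the sector and is $O(1/|t|)$ on its upper edge. Apply the two-constants theorem [17] to the part of the sector with $t_1/2<|t|<2t_1$. It gives $\nu-n=O(t_1^{-c})$ at the real point $t_1$. In particular, $t^{\nu-n}\to1$ on the real axis, so we may replace $\nu$ by $n$ in Eq. (B2) with relative error $o(1)$.

### 3. Imaginary part of the eigenvalue

Let $t$ be real and put $y=\sin^2(\tau/2)$. Eq. (B1) is then a Schrödinger equation in $\tau$ with a real potential and eigenvalue $t\tilde\lambda$. Choose $y_1=y_0+\delta<1$, with $\delta$ small and fixed, and let $\tau_1$ be the corresponding value of $\tau$. Green's identity gives

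$$
t\operatorname{Im}\tilde\lambda\int_0^{\tau_1}|\psi|^2d\tau=-\operatorname{Im}(\bar\psi\psi_\tau)\big|_{\tau_1}.\tag{B6}
$$

We first evaluate the norm. For $y\le y_0-\delta$, Eqs. (B2) and (B4) give $|\psi|\le C(1+v)^ne^{-cv}$, with $c$ independent of $\delta$. Across $[y_0-\delta,y_1]$, Gronwall's inequality allows growth by at most $e^{Ct\delta}$, with $C$ independent of small $\delta$. This interval therefore contributes an exponentially small amount when $\delta$ is small enough. Dominated convergence and $\int_0^\infty D_n^2=n!\sqrt{\pi/2}$ give

$$
\int_0^{\tau_1}|\psi|^2d\tau=n!\sqrt{\frac\pi2}\;a^{-1/4}t^{-1/2}\,[1+o(1)].\tag{B7}
$$

For the current, we need the elementary integrals

$$
\int_0^{y_0}\sqrt f\,dy=\frac A2,\qquad\int_0^{y_0}\frac{dy}Y=2\omega,\qquad\int_0^{y_0}\Big(\frac{\sqrt{y_0}}Y-1\Big)\frac{dy}y=\ln4h .
$$

On $(y_0,y_1)$, both $\sqrt f$ and $Y$ are purely imaginary. Eqs. (B2) and (B3) therefore give

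$$
|\psi(y_1)|^2=\frac{y_0\,(4\sqrt a\,ty_0)^n(4h)^{n+1/2}e^{-2\omega-At}}{\sqrt{y_1(y_1-y_0)}}\,[1+o(1)],
$$

$$
\frac{\psi_\tau}{\psi}\bigg|_{\tau_1}=-ith\sqrt{y_1(y_1-y_0)}\,[1+o(1)].
$$

The dependence on $y_1$ cancels in the current. Inserting these results and Eq. (B7) into Eq. (B6), and using $hy_0=\sinh^2\omega$ and $\sqrt a=\sinh\omega\cosh\omega$, we obtain

$$
\operatorname{Im}\tilde\lambda(t)=\frac{\sqrt a\,e^{-2\omega}}{n!\sqrt{2\pi}}\big(16\,t\sinh^3\omega\cosh\omega\big)^{n+1/2}e^{-At}\,[1+o(1)].\tag{B8}
$$

Eqs. (B5) and (B8) prove Eq. (28).
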